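\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\z}{\zeta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\title{\bf Completeness of the Block Shuffle Identities\\
for Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many identities for multiple zeta values (MZVs), among them the cyclic
insertion formula, involve runs of 2's whose lengths are free parameters.
We determine all identities of this kind, linear or not, allowing the
coefficients to be complex polynomials in the parameters. Any such identity
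that holds on a set of parameters of positive upper density follows from the
block shuffle identities of Hirose and Sato and one explicit family of
recurrences. The theorem concerns the real numbers themselves and assumes no
period conjecture. For five runs, we deduce that duality and the two
identities conjectured by Borwein, Bradley, Broadhurst and Lison\v ek generate
all identities among the permuted values. We also show that, for almost all
parameters, the permuted values satisfy no further integer relation of small
height.
\end{abstract}

\section{Introduction}
\label{sec-intro}

The {\em multiple zeta values (MZVs)} are the real numbers
\[
\z(s_1,\ldots,s_r):=\sum_{n_1>\cdots>n_r>0} n_1^{-s_1}\cdots n_r^{-s_r},
\]
where the $s_j$ are positive integers and $s_1\ge2$. Write $\{2\}^m$ for a run
of $m$ twos. Borwein, Bradley, Broadhurst and Lison\v ek \cite{BBBL} searched
numerically for relations among the values
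\[
Z(m_0,\ldots,m_{2n}):=
\z(\{2\}^{m_0},3,\{2\}^{m_1},1,\ldots,3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}}).
\]
They conjectured that, with $M=\sum m_i$,
\begin{equation}
\label{cyc}
\sum_{j=0}^{2n}Z(m_j,\ldots,m_{2n},m_0,\ldots,m_{j-1})=\z(\{2\}^{2n+M}),
\end{equation}
and that, with the subscripts of $a$ read modulo 3,
\begin{equation}
\label{alt}
\sum_{j=1}^3 Z(a_j,b_1,a_{j+1},b_2,a_{j+2})
=\sum_{j=1}^3 Z(a_j,b_2,a_{j+1},b_1,a_{j+2}).
\end{equation}
Charlton \cite{Ch} generalized both statements by means of his block notation,
and Keilthy \cite{Ke} proved graded versions. Hirose and Sato \cite{HS} then
derived (\ref{cyc}) and (\ref{alt}) from a larger family, the
{\em block shuffle identities}.

It remains to ask whether anything has been missed. For {\em motivic} MZVs
much is known. Brown \cite{Br} found a basis; from it Hirose and Sato deduced
that block shuffle gives all linear relations among the values with exactly
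one block of even length and none of length one. More recently, Hirose
\cite{Hi} showed that the confluence relations give all motivic relations.
None of this excludes a further identity among the real numbers, because the
period map is not known to be injective.

Here we settle the question for real MZVs, for all identities in which the
block lengths are free parameters. The lengths may be permuted, shifted,
omitted or added together, the values may be multiplied, and the coefficients
may be complex polynomials in the parameters. Theorem~\ref{main} says that
\begin{quote}
{\em every such identity which holds for a positive proportion of the
parameters follows from block shuffle and the recurrence (\ref{rec}).}
\end{quote}
In particular, there are no non-linear identities beyond the consequences of
the linear ones, and constants such as $\z(3)$ or $\log 2$ produce nothing new.

The proof uses the divergence of the asymptotic expansions of these MZVs.
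Section~\ref{sec-dir} contains the lemmas on such expansions, and
Section~\ref{sec-block} sets up the block shuffle algebra. In
Section~\ref{sec-int} we write each MZV as an average of a product of tangents
and cotangents, and obtain the recurrence. Section~\ref{sec-proof} proves the
main theorem. In Section~\ref{sec-Z} we return to $Z$. We show that duality,
(\ref{cyc}) and (\ref{alt}) are the complete list of permutation identities
when $n\le2$, and that a search for integer relations of small height almost
never finds anything beyond block shuffle.

These results fall short of the period conjecture. They do not prove that any
particular number is irrational, and they leave room for sporadic relations
and for relations whose number of terms grows with the weight.

\section{Dirichlet Averages}
\label{sec-dir}

Fix $d\ge1$. For a vector $t$ and a set $S$ of indices, put
$t_S=\sum_{i\in S}t_i$. Let $\Omega$ be the complement in $\C^d$ of the
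hyperplanes $t_S=0$ ($S\ne\emptyset$), and let $\cM$ be the field of
meromorphic functions on $\Omega$. For a hyperplane $H$ meeting $\Omega$, let
$\cO_H\subset\cM$ be the ring of functions without a pole along $H$.

The {\em Dirichlet distribution} on a set $G$, with parameters $t_i>0$, has
density proportional to $\prod_{i\in G}y_i^{t_i-1}$ on the simplex $y_i>0$,
$y_G=1$. We recall its splitting property. If $G$ is partitioned into sets
$S_j$, then the vector of the sums $y_{S_j}$ is Dirichlet with parameters
$t_{S_j}$, each vector $(y_i/y_{S_j})_{i\in S_j}$ is Dirichlet on $S_j$, and
all these vectors are independent.

\begin{Def}
A {\em layout} $\D=(G_1,\ldots,G_p;n_1,\ldots,n_p)$ consists of disjoint
non-empty sets $G_a\subset\{1,\ldots,d\}$ and non-zero integers $n_a$, their
{\em masses}. Its {\em flat} is the affine space of complex vectors $x$,
indexed by $\bigcup G_a$, with $x_{G_a}=n_a$ for all $a$.
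\end{Def}

Given $t$ with positive entries and $N>0$, choose independent Dirichlet
vectors on the $G_a$ with parameters $Nt_i$, and multiply the $a$-th by $n_a$.
The result is a random point $X$ of the flat. Its mean $\bar x(t)$ has
coordinates $n_at_i/t_{G_a}$ for $i\in G_a$. Note that $\bar x$ is a
holomorphic submersion from $\Omega$ to the flat.

For a beta variable with parameters $N\alpha,N\beta$ and mean
$q=\alpha/(\alpha+\beta)$, integration by parts shows that the central moments
satisfy
\[
(N\alpha+N\beta+r)\,\mu_{r+1}=r\bigl(q(1-q)\mu_{r-1}+(1-2q)\mu_r\bigr).
\]
Hence
\begin{equation}
\label{mom}
\mu_r=O(N^{-\lceil r/2\rceil}),\qquad
\mu_{2j}\sim(2j-1)!!\left(\frac{q(1-q)}{N(\alpha+\beta)}\right)^{j}.
\end{equation}
By H\"older's inequality, the mixed central moments $\mu_\alpha$ of $X$, in
affine coordinates on the flat, are $O(N^{-|\alpha|/2})$. They are rational
functions of $Nt$, and the coefficients of their expansions in $1/N$ are
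polynomials in the $t_i$ and the $1/t_{G_a}$. We can therefore define
\[
E_\D(h):=\sum_\alpha\frac{\mu_\alpha}{\alpha!}\,(\partial^\alpha h)(\bar x(t))
\ \in\ \cM[[1/N]]
\]
for any function $h$ meromorphic on $\bar x(\Omega)$. The poles of the
coefficients lie above the poles of $h$.

\begin{Lem}
\label{L-asym}
Let $\Theta$ be a compact set of positive vectors, and let $h$ be holomorphic
near $\bar x(\Theta)$. Let $h^*$ be a measurable function on the range of $X$
that agrees with $h$ near $\bar x(\Theta)$ and satisfies
$|h^*(x)|\le C\prod|x_i|^{-c}$ for some $C,c\ge0$. Then $E_\D(h)$ is the
asymptotic expansion of the mean $\E\,h^*(X)$ as $N\to\infty$, uniformly for
$t\in\Theta$.
\end{Lem}

\begin{proof}
The difference between $h^*$ and its Taylor polynomial of degree $2r-1$ at
$\bar x$ is $O(|x-\bar x|^{2r}\prod|x_i|^{-c})$. The mean of
$\prod|X_i|^{-2c}$ is a quotient of gamma functions that stays bounded as
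$N\to\infty$. By the Cauchy--Schwarz inequality and (\ref{mom}), the
difference has mean $O(N^{-r})$.
\end{proof}

Now let $G$ be one of the sets of $\D$, with mass $n_G$. Write $G=S\sqcup S'$
and $n_G=n+n'$, with $S,S'$ non-empty and $n,n'$ non-zero integers. Let $\D'$
be the layout in which $G$ is replaced by $S$ and $S'$, with masses $n$ and
$n'$. Its flat is the hyperplane $x_S=n$ in the flat of $\D$, and the preimage
of this hyperplane under $\bar x$ is
\[
H:\quad n't_S=n\,t_{S'}.
\]
Put $\cE=E_\D\bigl(1/(x_S-n)\bigr)$. The next lemma is a formal version of
van der Waerden's way of separating a pole from a saddle point \cite{vdW}.

\begin{Lem}
\label{L-res}
Let $h$ be meromorphic on the flat of $\D$, with at most a simple pole along
$x_S=n$. Let $\rho$ be its residue, that is, the restriction of $(x_S-n)h$ to
that hyperplane. Then
\[
E_\D(h)=E_{\D'}(\rho)\,\cE+B,
\qquad\mbox{where } E_{\D'}(\rho),\,B\in\cO_H[[1/N]].
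\]
\end{Lem}

\begin{proof}
Let $p$ be the map that multiplies the coordinates in $S$ by $n/x_S$ and those
in $S'$ by $n'/x_{S'}$. It is a retraction onto the hyperplane $x_S=n$. So
\[
h_1:=h-\frac{\rho\circ p}{x_S-n}
\]
has no pole along that hyperplane, and $B:=E_\D(h_1)$ lies in $\cO_H[[1/N]]$.

By the splitting property, $p(X)$ is the random point of $\D'$ and is
independent of $X_S$. Fix a generic positive $t$, and cut off $\rho$ and
$1/(x_S-n)$ outside small neighbourhoods of the means of $p(X)$ and $X_S$.
Independence and Lemma~\ref{L-asym} give
\[
E_\D\Bigl(\frac{\rho\circ p}{x_S-n}\Bigr)=E_{\D'}(\rho)\,\cE
\]
at $t$, and hence on $\Omega$ by analytic continuation.

Finally, the coefficients of $E_{\D'}(\rho)$ are unchanged when all $t_i$ with
$i\in S$ are multiplied by a common factor. The images of $H$ under these
scalings fill an open set, so no coefficient has a pole along $H$.
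\end{proof}

\begin{Lem}
\label{L-trans}
The series $\cE$ is transcendental over the ring $\cO_H((1/N))$.
\end{Lem}

\begin{proof}
The function $u=\bar x_S-n$ vanishes to first order along $H$, and
$\cE=\sum_r(-1)^r\mu_ru^{-r-1}$, where the $\mu_r$ are the central moments of
$X_S$. Suppose that $\sum_{i=0}^e b_i\cE^i=0$ with $b_i\in\cO_H[[1/N]]$ not all
zero.

Choose a point of $H\cap\Omega$ at which the countably many coefficients of the
$b_i$ are all holomorphic. Restrict to a generic line through it, with local
coordinate $u$. The $b_i$ become elements of $\C[[u,1/N]]$, not all zero. Now
substitute $1/N=Tu^2$. This turns the $b_i$ into elements of $\C[T][[u]]$. By
(\ref{mom}), it turns $u\cE$ into an element of $\C[[T,u]]$ whose value at
$u=0$ is
\[
y(T)=\sum_{j\ge0}(2j-1)!!\,(vT)^j,\qquad v=n_G^2\,t_St_{S'}/t_G^3\ne0.
\]
In the equation $\sum b_iu^{e-i}(u\cE)^i=0$, extract the lowest power of $u$
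that occurs in any $b_iu^{e-i}$. We get a non-trivial algebraic equation for
$y$ over $\C[T]$. This is impossible, since $y$ has radius of convergence
zero.
\end{proof}

\section{The Block Shuffle Algebra}
\label{sec-block}

Put $p_0(z)=z$ and $p_1(z)=1-z$. An MZV of weight $w$ is an iterated integral
\begin{equation}
\label{iter}
\int_{0<z_1<\cdots<z_w<1}\ \prod_{j=1}^w\frac{dz_j}{p_{a_j}(z_j)},
\qquad a_j\in\{0,1\},\quad a_1=1,\quad a_w=0.
\end{equation}
Following Charlton \cite{Ch}, set $a_0=0$ and $a_{w+1}=1$, and cut the string
$a_0\ldots a_{w+1}$ between any two equal neighbours. If the resulting
{\em blocks} have lengths $l_1,\ldots,l_k$, we denote (\ref{iter}) by
$\z[l_1,\ldots,l_k]$. Thus $|l|:=\sum l_j=w+2$. A tuple of integers $l_j\ge2$
arises in this way exactly when $\sum(l_j-1)$ is odd; we then call it
{\em admissible}. Duality says that $\z[l]$ is unchanged when $l$ is reversed.
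For instance,
\[
Z(m_0,\ldots,m_{2n})=\z[2m_0+2,\ldots,2m_{2n}+2],\qquad
\z(\{2\}^a,3,\{2\}^b)=\z[2b+3,2a+2].
\]

Regard tuples as words. The {\em block shuffle product} $\diamond$ is
bilinear, has the empty word as its unit, and satisfies
\[
(a,u)\diamond(b,v)=\bigl(a,\,u\diamond(b,v)\bigr)
+\bigl(b,\,(a,u)\diamond v\bigr)-s_{a+b}(u\diamond v).
\]
Here $s_c$ adds $c$ to the first entry of a word and sends the empty word to
zero. So $u\diamond v$ is the ordinary shuffle of $u$ and $v$ plus shorter
words. Put $I(l)=(-1)^{a_1+\cdots+a_w}\z[l]$ and extend $I$ linearly. Hirose
and Sato \cite[Theorem 9]{HS} proved that
\begin{equation}
\label{bs}
I(u\diamond v)=0
\end{equation}
whenever $u$ and $v$ are non-empty and their concatenation is admissible.

We now specify the identities to be classified. Let $m_1,\ldots,m_d$ be
positive integer parameters, and put $t=2m$.

\begin{Def}
A {\em pattern} is a word
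\[
L=(t_{S_1}+s_1,\ldots,t_{S_k}+s_k),
\]
where the $S_j$ are disjoint non-empty subsets of $\{1,\ldots,d\}$, the $s_j$
are non-negative integers, and $\sum(s_j-1)$ is odd. Its {\em support} is
$U=\bigcup S_j$. Its {\em initial sets} are $S_1\cup\cdots\cup S_j$ for
$1\le j<k$. The pattern is {\em reduced} if $\min U\in S_1$ and $s_1<2^k$.
\end{Def}

Negative shifts $s_j$ would add nothing, since they can be removed by
translating $m$. Each $\z[L]$ is a real function of $m$, and
$I(L)=\pm(-1)^{m_U}\z[L]$ with a sign that does not depend on $m$. If the
concatenation of $u$ and $v$ is a pattern, then all words in $u\diamond v$ are
patterns with the same support. So (\ref{bs}) is a linear relation among the
$\z[L]$ with constant integer coefficients.

\medskip
{\em Example.} Taking $u=(t_1)$ and $v=(t_2,t_3)$ gives
\[
\z[t_1,t_2,t_3]+\z[t_2,t_1,t_3]+\z[t_2,t_3,t_1]=\z[t_1+t_2+t_3].
\]
By duality this is (\ref{cyc}) for $n=1$.

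\section{Integral Representation of MZVs}
\label{sec-int}

Put $\kappa_0(y)=\cot(\pi y/2)$ and $\kappa_1(y)=\tan(\pi y/2)$. The poles of
$\kappa_e$ are the integers congruent to $e$ modulo 2; they are simple, with
residue $(-1)^e2/\pi$. For admissible $l$ define
\[
K_l(x)=\prod_{j=1}^{k-1}\kappa_{e_j}(x_1+\cdots+x_j),\qquad
e_j\equiv\sum_{i\le j}(l_i-1)\pmod2.
\]
The formula below is an instance of the translation invariance of iterated
beta integrals, due to Hirose and Sato \cite{HSb}; for two blocks see also
Lai, Lupu and Orr \cite{LLO}. We include a direct proof.

\begin{Prop}
\label{P-int}
For admissible $l$ we have
\[
\z[l]=\pi^{|l|-2}\int K_l(x)\prod_{j=1}^k\frac{x_j^{l_j-1}}{(l_j-1)!}
\,dx_1\cdots dx_{k-1},
\]
the integral being taken over $x_j>0$, $x_1+\cdots+x_k=1$.
\end{Prop}

\begin{proof}
For $0<y<z<1$ and $a\in\{0,1\}$,
\begin{equation}
\label{abel}
\int_y^z\frac{du}{p_a(u)\sqrt{u-y}}
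=\frac1{\sqrt{p_a(y)}}\int_y^z\frac{dv}{\sqrt{p_a(v)(z-v)}}.
\end{equation}
Indeed, both sides equal $2p_a(y)^{-1/2}$ times the inverse tangent ($a=0$) or
inverse hyperbolic tangent ($a=1$) of $\sqrt{(z-y)/p_a(y)}$.

Put $f_0=g_0=1$ and
\[
f_j(z)=\int_0^z\frac{f_{j-1}(u)\,du}{p_{a_j}(u)},\qquad
g_j(z)=\int_0^z\frac{g_{j-1}(y)\,dy}{\sqrt{p_{a_{j-1}}(y)\,p_{a_j}(y)}}.
\]
Then
\[
f_j(z)=\frac1\pi\int_0^z\frac{g_j(y)\,dy}{\sqrt{p_{a_j}(y)(z-y)}}.
\]
This is clear for $j=0$, and the inductive step is (\ref{abel}) together with
a change in the order of integration; all integrands are positive. For $j=w$
and $z\to1$ we obtain $\z[l]=g_{w+1}(1)/\pi$.

Now substitute $y=\sin^2(\pi\xi/2)$. The form
$dy/\sqrt{p_a(y)p_b(y)}$ becomes $\pi\,d\xi$ if $a\ne b$, and
$\pi\kappa_a(\xi)\,d\xi$ if $a=b$. The $j$-th block contributes $l_j-1$
consecutive forms of the first kind, and it ends with the letter $e_j$.
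Integrating out the forms of the first kind gives the result.
\end{proof}

Write $(l)_a=l(l+1)\cdots(l+a-1)$, and define integers $c_a$ by
\[
Q_k(x):=\prod_{\varepsilon\in\{\pm1\}^k}
(1+\varepsilon_1x_1+\cdots+\varepsilon_kx_k)=\sum_a c_a x^a.
\]
The polynomial $Q_k$ is even in each variable.

\begin{Cor}
\label{C-rec}
For admissible $l$ with $k$ entries we have
\begin{equation}
\label{rec}
\sum_a c_a\,\pi^{-|a|}\,(l_1)_{a_1}\cdots(l_k)_{a_k}\ \z[l+a]=0.
\end{equation}
\end{Cor}

\begin{proof}
All $a_j$ are even, so $K_{l+a}=K_l$. The left side is therefore the
expression in Proposition~\ref{P-int} with an extra factor $Q_k(x)$ under the
integral. This factor vanishes on the simplex.
\end{proof}

The recurrence is an exact counterpart of the differential relation that
Keilthy \cite{Ke} found modulo products and lower block degree.

\medskip
{\em Example.} Since $Q_2=1-2x_1^2-2x_2^2+(x_1^2-x_2^2)^2$, the case $l=(3,2)$
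reads
\begin{align*}
&\pi^4\z(3)-\pi^2\bigl(24\,\z(3,2)+12\,\z(2,3)\bigr)\\
&\qquad{}+360\,\z(3,2,2)-144\,\z(2,3,2)+120\,\z(2,2,3)=0.
\end{align*}

Take one indeterminate $X_L$ for each pattern. Let $\cJ$ be the ideal of
$\C(m)[X_L]$ generated by the linear forms that express (\ref{bs}) and
(\ref{rec}) for patterns.

\begin{Cor}
\label{C-red}
Modulo $\cJ$, every $X_L$ is a $\C(m)$-linear combination of indeterminates
$X_{L'}$ with $L'$ reduced.
\end{Cor}

\begin{proof}
We use induction on the length $k$. Write $L=uv$, where $v$ begins with the
entry that involves $\min U$. If $u$ is non-empty, then $u\diamond v$ consists
of $L$, of words in which that entry stands further to the left, and of
shorter words. So we may assume $\min U\in S_1$.

The coefficient of $x_1^{2^k}$ in $Q_k$ is $\pm1$, and all other monomials have
lower degree in $x_1$. As long as $s_1\ge2^k$, we can thus use (\ref{rec}) to
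lower $s_1$ without changing the sets $S_j$.
\end{proof}

For a pattern $L$ with support $U$, put
\begin{equation}
\label{gL}
g_L(x)=\prod_{j=1}^k x_{S_j}^{s_j}\
\prod_{j=1}^{k-1}\kappa_{e_j}(x_{S_1\cup\cdots\cup S_j}),\qquad
e_j\equiv\sum_{i\le j}(s_i-1)\pmod 2.
\end{equation}
Let $R_L(t)$ be the mean of $g_L$ for the Dirichlet distribution on $U$ with
parameters $t_i$. By Proposition~\ref{P-int} and the splitting property,
\begin{equation}
\label{avg}
\z[L]=\frac{\pi^{|s|}}{\prod_j(t_{S_j})_{s_j}}\ \Gamma_U\,R_L(t),
\qquad \Gamma_U:=\z[t_U]=\frac{\pi^{t_U-2}}{(t_U-1)!}.
\end{equation}
The $\Gamma_U$ are exactly the values of the reduced patterns of length one.
Since $\kappa_e(y)=O(1/(y(1-y)))$ on $(0,1)$, Lemma~\ref{L-asym} shows that
$R_L(Nt)$ has the asymptotic expansion
\[
E_L:=E_{(U;1)}(g_L).
\]

\section{Proof of the Completeness Theorem}
\label{sec-proof}

The leading terms of the $E_L$ are functions of finitely many variables, so
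they satisfy many algebraic relations. The full series satisfy none. We detect
this by taking residues at poles of $g_L$ that lie outside the simplex. The
first residue acts as a derivation, much like the alien derivations of
\'Ecalle \cite{Ec}.

\begin{Prop}
\label{P-ind}
The series $E_L$, for reduced patterns $L$ of length at least two, are
algebraically independent over $\C[t,N]$.
\end{Prop}

\begin{proof}
Otherwise, let $P$ be a non-zero polynomial over $\C[t,N]$ of least degree that
vanishes at $(E_L)$. Let $a_L\in\cM((1/N))$ be the value of
$\partial P/\partial X_L$ at $(E_L)$. By minimality, not all $a_L$ are zero.
Among the patterns with $a_L\ne0$ choose one of greatest length $k$. Denote its
sets by $S_j$, its shifts by $s^0_j$ and its support by $U$.

Choose integers $n_1,\ldots,n_k$ such that
\begin{equation}
\label{nj}
n_1,\ldots,n_{k-1}\ge2,\qquad n_1+\cdots+n_k=1,\qquad
n_j\equiv s_j^0-1\pmod2.
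\end{equation}
The congruence for $j=k$ follows from the others, and $n_k\le-1$. Put
$T_j=S_1\cup\cdots\cup S_j$ and $\nu_j=n_1+\cdots+n_j$, and consider the
layouts
\[
\D_j=(T_j,S_{j+1},\ldots,S_k;\ \nu_j,n_{j+1},\ldots,n_k),\qquad 1\le j\le k.
\]
Then $\D_k=(U;1)$, and $\D_j$ arises from $\D_{j+1}$ by splitting along
$x_{T_j}=\nu_j$. Let $\cE_j$ be the series attached to this splitting in
Section~\ref{sec-dir}. The attached hyperplane is
\[
H_j:\quad n_{j+1}\,t_{T_j}-\nu_j\,t_{S_{j+1}}=0.
\]

{\em (i) The poles of the $E_L$.} Let $L$ have support $U'$. A pole in $\Omega$
of a coefficient of $E_L$ lies on a hyperplane
\[
(n-1)\,t_T+n\,t_{U'\setminus T}=0,
\]
where $T$ is an initial set of $L$ and $n\ne0,1$ is an integer. This equation
involves exactly the variables in $U'$, and its coefficients all have the same
sign. So the hyperplane differs from $H_{k-1}$ unless $U'=U$, and it always
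differs from $H_1,\ldots,H_{k-2}$. In particular,
\begin{equation}
\label{areg}
a_L\in\cO_{H_j}((1/N))\qquad\mbox{for all $L$ and all $j\le k-2$.}
\end{equation}

{\em (ii) The residues of the $g_L$.} For reduced $L$ with support $U$, put
$h_{L,k}=g_L$, and let $h_{L,j}$ be the residue of $h_{L,j+1}$ along
$x_{T_j}=\nu_j$. We claim that every pole met here is at most simple. We also
claim that $h_{L,j}=0$ unless, for each $i$ with $j\le i<k$, the product
(\ref{gL}) contains a factor $\kappa_e(x_{T_i})$ with $e\equiv\nu_i \pmod 2$.
In that case $h_{L,j}$ is obtained from $g_L$ by replacing each of these
factors by $(-1)^{\nu_i}2/\pi$.

Assume this for $j+1$, with $h_{L,j+1}\ne0$, and consider a remaining factor
$\kappa_e(x_T)$. The initial sets of $L$ form a chain, so there are two cases.
If $T$ lies strictly between $T_i$ and $T_{i+1}$ for some $i\ge j+1$, then on
the flat of $\D_{j+1}$ the form $x_T$ is a non-constant function of the
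coordinates in $S_{i+1}$. The factor then has no pole along $x_{T_j}=\nu_j$.
Otherwise $T$ is a proper subset of $T_{j+1}$, and $x_T$ is constant on that
hyperplane only if $T=T_j$ or $T=T_{j+1}\setminus T_j$. The second possibility
is excluded, because $T$ and $T_j$ both contain $\min U$. This proves the
claims.

{\em (iii) A chain of linear relations.} We show that
\begin{equation}
\label{lin}
\sum_L a_L\,E_{\D_j}(h_{L,j})=0\qquad(1\le j\le k-1),
\end{equation}
where $L$ runs over the patterns in $P$ with support $U$.

By (i) and Lemma~\ref{L-res}, every $E_L$ can be written as $A_L\cE_{k-1}+B_L$
with $A_L,B_L\in\cO_{H_{k-1}}[[1/N]]$. Here $A_L=E_{\D_{k-1}}(h_{L,k-1})$ if $L$
has support $U$, and $A_L=0$ otherwise. Substituting $X_L=A_LY+B_L$ in $P$
gives a polynomial in $Y$ that vanishes at $\cE_{k-1}$. By Lemma~\ref{L-trans}
it is the zero polynomial. Its derivative at $Y=\cE_{k-1}$ is $\sum a_LA_L$,
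which proves (\ref{lin}) for $j=k-1$.

Suppose that (\ref{lin}) holds for $j+1$. Applying Lemma~\ref{L-res} to each
term and using (\ref{areg}), we get
\[
\cE_j\sum_L a_L\,E_{\D_j}(h_{L,j})+B=0,
\]
where both the sum and $B$ lie in $\cO_{H_j}((1/N))$. Lemma~\ref{L-trans} now
gives (\ref{lin}) for $j$.

{\em (iv) Conclusion.} Take $j=1$ in (\ref{lin}). By (ii), a pattern that
contributes has $T_1,\ldots,T_{k-1}$ among its initial sets. By the choice of
$k$, its sets are then exactly $S_1,\ldots,S_k$. The parity conditions in (ii)
say that its shifts $s(L)$ are congruent to $s^0$ modulo 2. For such $L$ the
function $h_{L,1}$ is the constant $\prod n_j^{s_j(L)}$ times a non-zero number
independent of $L$. Thus the polynomial
\[
Q(x_1,\ldots,x_k)=\sum_L a_L\,x^{s(L)},
\]
summed over these patterns, vanishes at all the points (\ref{nj}).

These points are Zariski dense in the hyperplane $x_1+\cdots+x_k=1$. Moreover
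$Q$ is even or odd in each variable. It therefore vanishes on all $2^k$
hyperplanes $\pm x_1\pm\cdots\pm x_k=1$, and so is divisible by $Q_k$. But the
patterns are reduced, so $Q$ has degree less than $2^k$ in $x_1$. Hence $Q=0$,
although the chosen pattern has $a_L\ne0$. This is a contradiction.
\end{proof}

A set of positive integer vectors has {\em density zero} if it contains
$o(N^d)$ points of $[1,N]^d$.

\begin{Thm}
\label{main}
Let $F$ be a polynomial in the $X_L$ with coefficients in
$\C[m_1,\ldots,m_d]$. If $F\notin\cJ$, then the set of $m$ at which $F$
vanishes for $X_L=\z[L]$ has density zero. In particular, $\cJ$ is the ideal of
all algebraic relations over $\C(m)$ among the functions $\z[L]$. The $\z[L]$
with $L$ reduced are algebraically independent over $\C(m)$.
\end{Thm}

\begin{proof}
By Corollary~\ref{C-red}, after clearing denominators, it suffices to prove the
density statement for every non-zero $F$ that involves only reduced patterns.
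Insert (\ref{avg}) and clear denominators again. The value of $F$ takes the
form
\begin{equation}
\label{split}
\sum_\gamma \Gamma^\gamma\,F_\gamma\bigl(t,(R_L(t))_L\bigr),
\qquad \Gamma^\gamma=\prod_U\Gamma_U^{\gamma_U}.
\end{equation}
The sum is finite and non-empty, and each $F_\gamma$ is a non-zero polynomial
in $t$ and in the $R_L$ with $L$ reduced of length at least two.

Put $t=N\theta$. By Proposition~\ref{P-ind}, the value of $F_\gamma$ is
$N^{j_\gamma}(f_\gamma(\theta)+O(1/N))$, locally uniformly on the positive
orthant, where $f_\gamma$ is analytic and not identically zero. For
$\delta=\gamma-\gamma'\ne0$, Stirling's formula gives
\[
-\log\Gamma^\delta=A_\delta(\theta)\,N\log\frac N{\pi e}
+B_\delta(\theta)\,N+O(\log N),
\]
where $A_\delta=\sum\delta_U\theta_U$ and
$B_\delta=\sum\delta_U\theta_U\log\theta_U$. The function $B_\delta$ is not
identically zero, because applying $(\sum_i\partial/\partial\theta_i)^2$ to it
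yields $\sum\delta_U|U|^2/\theta_U$.

The zeros of the $f_\gamma$, of the $B_\delta$ and of those $A_\delta$ that are
not identically zero form a closed null set in the orthant. Let
$\Theta\subset(0,2]^d$ be a finite union of closed cubes that avoids this set.
For large $N$ and all $\theta\in\Theta$, one term of (\ref{split}) is non-zero
and exceeds the others by a factor exponential in $N$. So $F$ does not vanish
when $2m/N\in\Theta$. Since the measure of $\Theta$ can be taken arbitrarily
close to $2^d$, the theorem follows.
\end{proof}

\section{Consequences for the Values $Z$}
\label{sec-Z}

Now let $d=2n+1$, renumber the arguments of $Z$ as $m_1,\ldots,m_d\ge0$, and
put $t_i=2m_i+2$. For a permutation $\sigma$ define
\[
R_\sigma(m)=\frac{Z(m_{\sigma(1)},\ldots,m_{\sigma(d)})}{\z(\{2\}^{2n+M})}.
\]
By (\ref{avg}), this is $R_L$ for $L=(t_{\sigma(1)},\ldots,t_{\sigma(d)})$.

\begin{Thm}
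\label{T-Z}
Suppose that a complex polynomial in the $R_\sigma$ vanishes on a set of $m$
that does not have density zero. Then it lies in the ideal generated by the
identities $\sum c_\sigma R_\sigma=c$ that follow linearly from block shuffle.
For $n=1$, these identities are spanned by duality and (\ref{cyc}). For $n=2$,
they are spanned by duality, (\ref{cyc}) and (\ref{alt}).
\end{Thm}

\begin{proof}
The first part of the proof of Corollary~\ref{C-red} writes each $R_\sigma$ as
an integer combination of $1$ and of the $R_L$ with $L$ reduced, of length at
least three, with full support and all shifts zero. By Theorem~\ref{main}, a
non-zero polynomial in these $R_L$ vanishes only on a set of density zero. So
the given polynomial lies in the kernel of an affine substitution, and such a
kernel is generated by its elements of degree one. This proves the first
assertion.

Let $W$ be the span of the $R_\sigma$ modulo constants. For $n=1$, duality and
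(\ref{cyc}) leave at most $3-1=2$ dimensions, and there are two reduced patterns
of length three. So there is no further identity.

Let $n=2$. We first count the dimensions left by the known identities. The
group $\mathfrak S_5$ acts on its group algebra on the right, by permuting
positions. Duality reduces us to the $60$-dimensional subspace fixed by the
reversal. Inside it, (\ref{cyc}) accounts for the $12$-dimensional space fixed
by the dihedral group. Identity (\ref{alt}) accounts for the $10$-dimensional
space on which $\mathfrak S_{\{1,3,5\}}\times\mathfrak S_{\{2,4\}}$ acts by the
sign character. The dihedral group consists of even permutations, and the two
groups generate $\mathfrak S_5$. So the two spaces meet in a line, and
$60-21=39$ dimensions are left.

It remains to prove $\dim W\ge39$. The reduced patterns of length five give
$24$ independent elements of $W$. For $i\ne j$, let $\rho_{ij}$ be $R_L$ for
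$L=(t_{U\setminus\{i,j\}},t_i,t_j)$, where $U=\{1,\ldots,5\}$. By duality and
(\ref{cyc}) for three blocks, the $20$ functions $\rho_{ij}$ have the same span
modulo constants as the $20$ reduced patterns of length three. They are
therefore independent of each other and of the previous $24$.

Let $a,b,c,e,f$ be the elements of $U$ in any order. Identity (\ref{bs}) for
$u=(t_a)$ and $v=(t_b,t_c,t_e,t_f)$ equates a sum of five $R_\sigma$ with the
sum of the $R_L$ for
\[
(t_a+t_b+t_c,\,t_e,\,t_f),\qquad (t_b,\,t_a+t_c+t_e,\,t_f),\qquad
(t_b,\,t_c,\,t_a+t_e+t_f).
\]
So $W$ contains $\rho_{ef}-\rho_{bf}-\rho_{fb}+\rho_{cb}$. Exchanging $a$ and
$e$ and subtracting, we see that $W$ contains every $\rho_{ef}-\rho_{af}$.
These differences span $5\cdot3=15$ dimensions. Hence $\dim W\ge24+15=39$.
\end{proof}

\subsection{Integer Relations}

In a numerical search the coefficients are not fixed in advance; they may
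depend on $m$ in any way. The next theorem allows this, provided that they are
small.

\begin{Thm}
\label{T-height}
For all $n$ and $D$ there is an $\eta>0$ with the following property. For all
but $o(N^{2n+1})$ integer vectors $m\in[0,N]^{2n+1}$, every integer polynomial
of degree at most $D$ and height at most $N^\eta$ that vanishes at
$(R_\sigma(m))_\sigma$ lies in the ideal of Theorem~\ref{T-Z}.
\end{Thm}

\begin{proof}
Let $V$ be the space of functions of $t$ given by real polynomials of degree at
most $D$ in the $R_\sigma$. By Proposition~\ref{P-ind} and the proof of
Theorem~\ref{T-Z}, a polynomial outside the ideal has a non-zero asymptotic
expansion. So $V$ has a basis $F_i$ with
\[
F_i(N\theta)=N^{-j_i}\bigl(f_i(\theta)+O(1/N)\bigr),
\]
in which the $f_i$ belonging to any one value of $j_i$ are linearly
independent. Since $f_i$ is homogeneous of degree $-j_i$, all the $f_i$ are
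linearly independent. They are analytic. Hence there is an $r\ge1$ such that
their jets of order $r$ are linearly independent outside a proper analytic
subset of the orthant. Let $\Theta$ be a finite union of closed cubes that
avoids this subset.

Scale a non-zero $F\in V$ so that $F=\sum c_iN^{j_i}F_i$ with $\max|c_i|=1$.
Near $\Theta$ we then have $F(N\theta)=f(\theta)+O(1/N)$, where
$f=\sum c_if_i$. In a neighbourhood of any pair $(c,\theta)$, some directional
derivative of $f$ of order at most $r$ is bounded away from zero. On a segment
in that direction, the set where $|f|\le\epsilon$ has length
$O(\epsilon^{1/r})$, by van der Corput's sublevel estimate. By compactness, the
set near $\Theta$ where $|f|\le\epsilon$ has measure $O(\epsilon^{1/r})$,
uniformly in $c$.

Each zero $t$ of $F$ with $t/N\in\Theta$ gives a cube of side $1/N$ on which
$f=O(1/N)$, and these cubes are disjoint. So $F$ has $O(N^{d-1/r})$ such zeros,
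uniformly in $F$. If $q$ is the number of monomials of degree at most $D$,
there are $O(N^{q\eta})$ polynomials to consider. Any $\eta<1/(qr)$ therefore
leaves $o(N^d)$ exceptional points with $t/N\in\Theta$. As $r$ does not depend
on $\Theta$, we may let $\Theta$ exhaust almost all of $(0,2]^d$.
\end{proof}

\subsection{Other Identities}

For $n=3$ the original conjectures no longer suffice, even with Charlton's
generalization of (\ref{alt}), which alternates the four arguments in odd
positions \cite{Ch,HS}. Together with duality and (\ref{cyc}), that identity
leaves at least $2520-360-210=1950$ dimensions. On the other hand, the reduced
patterns that occur come from partitions of seven indices into three, five or
seven sets of odd size, and there are only
$91\cdot2+35\cdot24+720=1742$ of them.

Theorem~\ref{main} does not cover identities in which one parameter occurs in
several blocks of the same value, or in which some blocks have fixed length.
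In the first case we expect that (\ref{bs}) and (\ref{rec}) still suffice, but
we have no proof. Nor do our results decide whether (\ref{cyc}) and duality
give all integer relations among the values $Z$ with given $n$ and $M$ when
$n\le1$ or $M\le2$, as the computations in \cite{BBBL} suggest.

\end{document}
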